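\documentclass{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Nonlocal square roots on arbitrary open sets]{Fractional Sobolev spaces and Kato's square root problem\\ for nonlocal operators on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on every open set $\Omega\subset\R^N$, the Sobolev--Slobodecki\u{\i} norm of $\mathcal{D}^{s,2}_0(\Omega)$ is equivalent to the real interpolation norm halfway between $L^2(\Omega)$ and the domain of any uniformly elliptic integro-differential operator of order $2s$ in divergence form, with measurable complex coefficients. This is Kato's square root property. Nothing is assumed on $\Omega$, and the constants do not depend on it. The equivalence also holds for Lipschitz, strongly monotone nonlinear systems. One of the two inequalities holds for systems of fractional $p$-Laplacian type, for every $1<p<\infty$.
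\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\Omega\subset\R^N$ be open, $0<s<1$ and $1<p<\infty$. Nonlocal Dirichlet problems in $\Omega$ are posed in the space $\mathcal{D}^{s,p}_0(\Omega)$, the completion of $C^\infty_0(\Omega)$ for the norm
\[
[u]=\left(\iint_{\R^N\times\R^N}\frac{|u(x)-u(x')|^p}{|x-x'|^{N+sp}}\,dx\,dx'\right)^{1/p}.
\]
Brasco and Salort \cite{BS} asked whether this explicitly defined space is an interpolation space. They tested it against the couple $(L^p(\Omega),\mathcal{D}^{1,p}_0(\Omega))$ and found that the answer depends on the set. It is positive for bounded Lipschitz sets. It can be negative for sets with cracks, because a crack may have positive capacity for one norm and zero capacity for the other.

There is a second natural couple, made of $L^p(\Omega)$ and the domain of an elliptic operator with energy space $\mathcal{D}^{s,p}_0(\Omega)$. Take $p=2$ and let $L$ be the operator associated with the form
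\begin{equation}\label{form}
\iint_{\R^N\times\R^N}\frac{\big\langle A(x,x')\,(u(x)-u(x')),\,v(x)-v(x')\big\rangle}{|x-x'|^{N+2s}}\,dx\,dx',
\end{equation}
where $A$ is a bounded, measurable and accretive complex matrix. By a theorem of Lions \cite{Li}, the space halfway between $L^2(\Omega)$ and the domain of $L$ is the domain of $\sqrt L$. For this couple, the question is therefore the \emph{square root problem} of Kato \cite{Ka}.

The problem is trivial for self-adjoint operators, and it has a negative answer for general sectorial forms \cite{Mc1}. For second order operators in $\R^N$ it was solved in \cite{AHLMT}. On open sets, the most general second order results that we know require an Ahlfors--David regular Dirichlet boundary \cite{BEH,BHSTW}.

\subsection{Aims}
We show that for the second couple the geometry of $\Omega$ plays no role.

In $\R^N$ there is a short route to such a statement. Solutions of nonlocal equations with measurable kernels belong to $W^{s',2}$ for some $s'>s$, see \cite{BR,KMS,Sc}. As shown in \cite{ABES}, this follows from \v{S}ne\u{\i}berg's perturbation lemma. A gain of this kind turns the endpoint $W^{s,2}$ into an interior point of an interpolation scale, and the square root property follows by reiteration.

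This route is closed on a general open set. The spaces $\mathcal{D}^{s,2}_0(\Omega)$ need not form an interpolation scale \cite{CHM}. Moreover, even the solution of $(-\Delta)^su=1$ may gain no differentiability at all (Appendix \ref{app:example}).

We replace the gain of differentiability by a family of weights adapted to $\Omega$. A gain of order $s'-s$ amounts to weighting the pair $(x,x')$ by a small power of $|x-x'|$. Our weights start in the same way. Once they have fallen to a level set by the capacity of the complement, they decay only at a rate dictated by that capacity. This is slow enough to preserve the energy estimate, and fast enough to sum over all scales.

\subsection{Results}
All the results hold for every open set $\Omega\subset\R^N$, with constants depending only on $N,s,p$ and the ellipticity.
\begin{itemize}
\item[1.] The operator $L$ defined by \eqref{form} has the square root property (Theorem \ref{thm:kato}). The domain of $\sqrt L$ is the closure of $C_0^\infty(\Omega)$ in $W^{s,2}(\R^N)$, and
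\[
\frac1C\,[u]\le\|\sqrt L\,u\|_{L^2(\Omega)}\le C\,[u].
\]
It follows that $\sqrt L$ is a Lipschitz function of $A\in L^\infty$ (Corollary \ref{coro:lip}). This consequence is nontrivial even for real scalar kernels.
\vskip.1cm
\item[2.] Linearity is not needed. If $\cL$ is a Lipschitz and strongly monotone nonlocal system of order $2s$, and $K$ is the $K$-functional between $L^2(\Omega)$ and the domain of $\cL$, then
\[
\frac1C\,[u]^2\le\int_0^\infty K(t,u)^2\,\frac{dt}{t^2}\le C\,[u]^2.
\]
The second inequality extends to monotone systems with $p$-growth, for every $1<p<\infty$ (Theorems \ref{thm:upper} and \ref{thm:lower}).
\vskip.1cm
\item[3.] These facts come from a single quadratic estimate (Theorem \ref{thm:quad}). It uses only growth and coercivity, and it allows a different equation at each scale. Its second order analogue is false, already on the real line (Appendix \ref{app:local}).
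\end{itemize}
We do not prove the first inequality of point 2 for $p\ne2$. We also make no claim that the constants stay bounded as $s\nearrow1$.

\begin{rem}
Haardt \cite{Ha} has recently proved the square root property in $\R^N$ for a different class of fractional operators, built on the Riesz fractional gradient. Interpolation classes of nonlinear monotone operators go back to D.~Br\'ezis \cite{Br}.

Two ingredients of our proof have known ancestors. The recursion of Section \ref{sec:cap} is modeled on the series--parallel formula for capacities on trees, see \cite{ARSW}. The idea of perturbing the natural test function and absorbing a small commutator is that of Iwaniec and Sbordone \cite{IS}, and it was used for nonlocal equations in \cite{Sc}.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes the notation and turns mollification into a martingale. Section \ref{sec:flux} localizes the energy identity. Section \ref{sec:cap} encodes the set $\Omega$ in a sequence of capacities. In Section \ref{sec:weights} we construct the weights and prove the key estimate. The main theorems are in Section \ref{sec:main}. Two appendices contain the examples mentioned above.

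\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We fix $0<s<1$, $1<p<\infty$ and a nonempty open set $\Omega\subset\R^N$. We put
\[
q=\frac p{p-1},\qquad \beta=\min\{s,1-s\},\qquad r_j=2^{-j},\qquad \lambda_j=r_j^{-sp}\qquad (j\in\Z).
\]
Note that $(p-1)(q-1)=1$ and $\lambda_j^{1-q}=r_j^{sq}$. Functions take values in $\R^d$, and functions on $\Omega$ are extended by zero. Until Section \ref{sec:main}, the letter $C$ denotes constants depending only on $N,s,p$.

On $\R^N\times\R^N$ we set
\[
d\mu=\frac{dx\,dx'}{|x-x'|^N},\qquad Du(x,x')=\frac{u(x)-u(x')}{|x-x'|^s},
\]
so that $[u]=\|Du\|_{L^p(\mu)}$. We sort the pairs $(x,x')$ by their distance:
\[
\Delta_i=\{r_{i+1}<|x-x'|\le r_i\},\qquad \Delta_{\ge k}=\bigcup_{i\ge k}\Delta_i.
\]
The two marginals of $\mu$ on $\Delta_i$ are the same multiple of Lebesgue measure, independently of $i$. In particular,
\begin{equation}\label{shell}
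\int_{\Delta_i}|Du|^p\,d\mu\le C\,\lambda_i\,\|u\|_p^p.
\end{equation}

\subsection{Sobolev spaces}
We denote by $V$ the closure of $C_0^\infty(\Omega;\R^d)$ in $W^{s,p}(\R^N;\R^d)$. It coincides with $\mathcal{D}^{s,p}_0(\Omega)$ when $\Omega$ supports the fractional Poincar\'e inequality, for instance when $\Omega$ is bounded. In general, $\mathcal{D}^{s,p}_0(\Omega)$ is the completion of $V$ for $[\,\cdot\,]$.

By mollification, $V$ contains the Lipschitz functions with compact support in $\Omega$. Multiplication by a bounded Lipschitz function is continuous on $W^{s,p}(\R^N)$, hence it maps $V$ into itself.

\subsection{A random mollification}
Let $\eta_j$ be the probability density on $\R^N$ proportional to $e^{-|x|/r_j}$. Take independent random vectors $\xi_j$, $j\in\Z$, with densities $\eta_j$, and call $\varphi_j$ the density of $\sum_{i\ge j}\xi_i$. This is an even function, and
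\begin{equation}\label{kernel}
\varphi_j=\eta_j*\varphi_{j+1},\qquad \varphi_j(x+h)\le e^{|h|/r_j}\,\varphi_j(x),\qquad \varphi_j(x)\le C\,r_j^{-N}e^{-|x|/r_j}.
\end{equation}
The second property is inherited from $\eta_j$. The third holds because the mean of $\exp(\sum_{i>j}|\xi_i|/r_j)$ is $\prod_{l\ge1}(1-2^{-l})^{-N}<\infty$.

Consider the product of $(\R^N,dx)$ with the underlying probability space, and let $X$ be the first coordinate. We write $\E$ for the integral on the product, and $\E^x$ for the mean with $X=x$ fixed. Define
\[
Y_j=X+\sum_{i\ge j}\xi_i.
\]
Fix $k\in\Z$. By translation invariance, $(Y_k,(\xi_i)_i)$ has the same distribution as $(X,(\xi_i)_i)$. We may therefore choose $Y_k$ first, according to Lebesgue measure, and then run the random walk $Y_{j+1}=Y_j-\xi_j$, which converges to $X$.

For $j\ge k$, let $\mathcal F_j$ be the $\sigma$-algebra generated by $Y_k,\dots,Y_j$, and let $\E_j$ be the corresponding conditional mean. Once $Y_k$ is fixed we are on a probability space, so the usual rules for martingales apply. We have
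\begin{equation}\label{markov}
\E_j[h(Y_{j+1})]=(\eta_j*h)(Y_j),\qquad \E_j[h(X)]=(\varphi_j*h)(Y_j).
\end{equation}
Consequently, if $\rho\ge0$ is bounded and $\mathcal F_j$-measurable, and $h$ is nonnegative or integrable, then
\begin{equation}\label{transfer}
\E\big[\rho\,(\varphi_j*h)(Y_j)\big]=\int_{\R^N}\E^x[\rho]\,h(x)\,dx.
\end{equation}

For $z\in W^{s,p}(\R^N)$ we define the local means and oscillations
\[
z_j=\varphi_j*z,\qquad O_j(y)=\left(\int\varphi_j(x-y)\,|z(x)-z_j(y)|^p\,dx\right)^{1/p}.
\]
Jensen's inequality and \eqref{kernel} give
\begin{equation}\label{incr}
\int\eta_j(y-y')\,|z_{j+1}(y')-z_j(y)|^p\,dy'\le O_j(y)^p.
\end{equation}

\section{Fluxes}\label{sec:flux}

\begin{defi}
Let $k\in\Z$. Let $\sigma\in L^q(\Delta_{\ge k},\mu)$ satisfy $\sigma(x',x)=-\sigma(x,x')$, and let $g\in L^q(\R^N)$. We call $(\sigma,g)$ a \emph{balanced pair of level $k$} if the functional
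\[
T(\psi)=\int_{\Delta_{\ge k}}\sigma\cdot D\psi\,d\mu+\int g\cdot\psi\,dx,\qquad \psi\in W^{s,p}(\R^N),
\]
vanishes on $V$. For $j\ge k$, its \emph{flux} $f_j:\R^N\to\R^d$ is defined by
\[
f_j(y)\cdot e=T\big(\varphi_j(\cdot-y)\,e\big),\qquad e\in\R^d.
\]
\end{defi}

Each $f_j$ is bounded and continuous, and \eqref{kernel} gives
\begin{equation}\label{fluxmart}
f_j=\eta_j*f_{j+1}.
\end{equation}
We measure the size of the pair near $y$, at scale $r_j$, by
\[
S_j(y)=\left(\sum_{i\ge k}2^{-\beta|i-j|}\int_{\Delta_i}\varphi_j(x-y)\,|\sigma|^q\,d\mu+r_j^{sq}\,(\varphi_j*|g|^q)(y)\right)^{1/q}.
\]

\begin{lm}[Local energy identity]\label{lm:local}
Let $(\sigma,g)$ be a balanced pair of level $k$ and let $z\in V$. For $j\ge k$ and $y\in\R^N$ we have $|f_j(y)|\le C\,r_j^{-s}S_j(y)$ and
\[
\left|\int_{\Delta_{\ge j}}\varphi_j(x-y)\,\sigma\cdot Dz\,d\mu+f_j(y)\cdot z_j(y)\right|\le C\,r_j^{-s}\,O_j(y)\,S_j(y).
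\]
\end{lm}

\begin{proof}
Write $\phi=\varphi_j(\cdot-y)$, and let $h$ be the sum of a constant and a function in $W^{s,p}(\R^N)$. We claim that
\begin{equation}\label{leibniz}
\left|T(\phi h)-\int_{\Delta_{\ge j}}\phi(x)\,\sigma\cdot Dh\,d\mu\right|\le C\,r_j^{-s}\,S_j(y)\left(\int\phi\,|h|^p\,dx\right)^{1/p}.
\end{equation}
On $\Delta_i$ with $i\ge j$ we use the identity $D(\phi h)=\phi(x)\,Dh+h(x')\,D\phi$. There, \eqref{kernel} gives
\[
|D\phi|\le C\,r_j^{-s}\,2^{-(1-s)(i-j)}\,\phi(x)^{1/q}\,\phi(x')^{1/p}.
\]
On $\Delta_i$ with $k\le i<j$ we use the symmetry of $|\sigma|$ and the bound
\[
|D(\phi h)|\le C\,r_j^{-s}\,2^{-s(j-i)}\,\big(\phi(x)|h(x)|+\phi(x')|h(x')|\big).
\]
In both cases, by H\"older's inequality, the contribution of $\Delta_i$ to the left side of \eqref{leibniz} is at most
\[
C\,r_j^{-s}\,2^{-\beta|i-j|}\left(\int_{\Delta_i}\phi(x)\,|\sigma|^q\,d\mu\right)^{1/q}\left(\int\phi\,|h|^p\,dx\right)^{1/p}.
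\]
We apply H\"older's inequality to the sum over $i$ and to the term $\int\phi\,g\cdot h\,dx$. This proves \eqref{leibniz}.

Taking $h$ constant gives the bound on $f_j$. For $h=z-z_j(y)$ we have $T(\phi h)=-f_j(y)\cdot z_j(y)$, because $\phi z\in V$. This gives the second bound.
\end{proof}

From now on, $\eps$ is a parameter such that
\begin{equation}\label{eps}
0<\eps\le\min\left\{\frac14,\ \frac{p-1}4,\ 1-2^{-\beta/2}\right\}.
\end{equation}
We call a sequence $(\rho_j)_{j\ge k}$ \emph{slow} if each $\rho_j$ is $\mathcal F_j$-measurable and
\[
\rho_k=1,\qquad (1-\eps)\,\rho_{j-1}\le\rho_j\le\rho_{j-1}\quad\text{for }j>k.
\]
Its \emph{weight} is the function
\[
w(x,x')=\E^x[\rho_i],\qquad (x,x')\in\Delta_i,\quad i\ge k.
\]
Given $z$ and $(\sigma,g)$, we set
\begin{equation}\label{ZS}
\cZ^p=\int_{\Delta_{\ge k}}w\,|Dz|^p\,d\mu+\lambda_k\,\|z\|_p^p,\qquad
\cS^q=\int_{\Delta_{\ge k}}w\,|\sigma|^q\,d\mu+\lambda_k^{1-q}\,\|g\|_q^q.
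\end{equation}

\begin{lm}[Summation over the scales]\label{lm:sum}
For every slow sequence, every $z\in W^{s,p}(\R^N)$ and every balanced pair of level $k$,
\[
\sum_{j\ge k}\lambda_j\,\E\big[\rho_j\,O_j(Y_j)^p\big]\le C\,\cZ^p,\qquad
\sum_{j\ge k}\E\big[\rho_j\,S_j(Y_j)^q\big]\le C\,\cS^q.
\]
\end{lm}

\begin{proof}
By \eqref{eps}, for $i,j\ge k$ we have
\begin{equation}\label{compare}
\E^x[\rho_j]\le2^{\beta|i-j|/2}\,w(x,x')\qquad\text{on }\Delta_i.
\end{equation}
The second estimate follows from \eqref{transfer}, \eqref{compare} and $\rho_j\le1$.

For the first one, observe that one of $|x-y|$ and $|x'-y|$ is at least $|x-x'|/2$. Jensen's inequality, \eqref{kernel} and symmetry then give
\[
\begin{split}
\lambda_j\,O_j(y)^p&\le\lambda_j\iint\varphi_j(x-y)\,\varphi_j(x'-y)\,|z(x)-z(x')|^p\,dx\,dx'\\
&\le C\int\varphi_j(x-y)\left(\frac{|x-x'|}{r_j}\right)^{N+sp}e^{-\frac{|x-x'|}{2r_j}}\,|Dz|^p\,d\mu\\
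&\le C\sum_{i\in\Z}2^{-|i-j|}\int_{\Delta_i}\varphi_j(x-y)\,|Dz|^p\,d\mu.
\end{split}
\]
We put $y=Y_j$, multiply by $\rho_j$, apply \eqref{transfer} and sum over $j$. The terms with $i\ge k$ are handled by \eqref{compare}. The terms with $i<k$ are handled by $\rho_j\le1$ and \eqref{shell}.
\end{proof}

The choice $\rho_j\equiv1$ shows in particular that
\begin{equation}\label{series}
\sum_{j\ge k}\lambda_j\,\|O_j\|_p^p\le C\,\big([z]^p+\lambda_k\|z\|_p^p\big),\qquad \sum_{j\ge k}\lambda_j^{1-q}\,\|f_j\|_q^q<\infty.
\end{equation}

\section{Capacities}\label{sec:cap}

The term $f_j\cdot z_j$ in Lemma \ref{lm:local} is the effect of the Dirichlet condition. To control it, we think of each step of the walk $(Y_j)$ as a wire with conductance $\lambda_j$. Placing this wire in series with a conductance $c$ gives
\[
\Theta_j(c)=\big(\lambda_j^{1-q}+c^{1-q}\big)^{1-p}\quad\text{for }c>0,\qquad\Theta_j(0)=0.
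\]
This function is continuous and bounded by $\lambda_j$. The next result provides an effective conductance $c_j(y)$ between the point $y$, seen at scale $r_j$, and the complement of $\Omega$.

\begin{prop}[Capacity profile]\label{prop:cap}
There exist continuous functions $c_j:\R^N\to[0,\lambda_{j+1}]$, $j\in\Z$, depending only on $\Omega,s,p$, such that
\begin{equation}\label{rec}
c_j=\eta_j*\Theta_{j+1}(c_{j+1})
\end{equation}
and one of the following alternatives holds.
\begin{itemize}
\item[(i)] All the $c_j$ vanish identically, and so do the fluxes of all balanced pairs.
\item[(ii)] All the $c_j$ are everywhere positive, and for every $z\in V$ and every balanced pair
\begin{equation}\label{limits}
\lim_{j\to\infty}\int c_j\,|z_j|^p\,dy=0,\qquad\lim_{j\to\infty}\int c_j^{1-q}\,|f_j|^q\,dy=0.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Construction.} For $n\ge1$ let
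\[
F_n=\big\{y:\operatorname{dist}(y,\R^N\setminus\Omega)\le\sqrt{r_n}\big\},\qquad m_n=\int_{\{|x|\ge\sqrt{r_n}/2\}}\varphi_n\,dx,
\]
with $F_n=\emptyset$ if $\Omega=\R^N$. By \eqref{kernel}, $m_n\le C\exp(-2^{n/2}/4)$. We define positive functions by backward recursion:
\[
c^n_n=n\,\lambda_n\,1_{F_n}+\frac1n,\qquad c^n_j=\eta_j*\Theta_{j+1}(c^n_{j+1})\quad\text{for }j<n.
\]
For fixed $j$ and all $n>j$, the functions $c_j^n$ are bounded by $\lambda_{j+1}$ and equi-Lipschitz. Along a diagonal subsequence, $c^n_j\to c_j$ locally uniformly for every $j$. Dominated convergence gives \eqref{rec}. Since $\eta_j>0$, if one $c_j$ vanishes at one point, then all of them vanish identically.

\medskip\noindent
\textbf{Estimate for functions.} By H\"older's inequality, $\Theta_j(c)\,(\alpha+\alpha')^p\le c\,\alpha^p+\lambda_j\,(\alpha')^p$ for $\alpha,\alpha'\ge0$. Together with \eqref{incr}, this gives for $j<n$
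\[
\int c^n_j\,|z_j|^p\,dy\le\int c^n_{j+1}\,|z_{j+1}|^p\,dy+\lambda_{j+1}\,\|O_j\|_p^p.
\]
Let $z\in C_0^\infty(\Omega)$. For large $n$ the support of $z$ has distance at least $\sqrt{r_n}$ from $F_n$. Hence
\[
\int c^n_n\,|z_n|^p\,dy\le\Big(n\,\lambda_n\,m_n^p+\frac1n\Big)\|z\|_p^p\longrightarrow0.
\]
Iteration and Fatou's lemma yield
\begin{equation}\label{tail1}
\int c_j\,|z_j|^p\,dy\le\sum_{i\ge j}\lambda_{i+1}\,\|O_i\|_p^p.
\end{equation}
Both sides are $p$-th powers of continuous seminorms on $W^{s,p}(\R^N)$, by \eqref{series}. Thus \eqref{tail1} holds for all $z\in V$.

\medskip\noindent
\textbf{Estimate for fluxes.} By \eqref{fluxmart} and H\"older's inequality, every positive bounded function $b$ satisfies
\begin{equation}\label{dualholder}
(\eta_j*b)^{1-q}\,|f_j|^q\le\eta_j*\big(b^{1-q}\,|f_{j+1}|^q\big).
\end{equation}
With $b=\Theta_{j+1}(c^n_{j+1})$ we get, for $k\le j<n$,
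\[
\int(c^n_j)^{1-q}\,|f_j|^q\,dy\le\int(c^n_{j+1})^{1-q}\,|f_{j+1}|^q\,dy+\lambda_{j+1}^{1-q}\,\|f_{j+1}\|_q^q.
\]
We check that $\int(c^n_n)^{1-q}|f_n|^q\,dy\to0$. The integral over $F_n$ is at most $\lambda_n^{1-q}\|f_n\|_q^q$, which tends to $0$ by \eqref{series}.

To treat the complement of $F_n$, put $\widetilde\varphi_n=\chi_n\varphi_n$. Here $\chi_n$ vanishes for $|x|\le\sqrt{r_n}/2$, equals $1$ for $|x|\ge\sqrt{r_n}$, and is affine in $|x|$ in between. Then $\|\widetilde\varphi_n\|_{W^{1,1}}\le C\,m_n/r_n$. If $y\notin F_n$, the function $(\varphi_n-\widetilde\varphi_n)(\cdot-y)$ is Lipschitz with compact support in $\Omega$. So for bounded $h$ with compact support outside $F_n$,
\[
\int f_n\cdot h\,dy=T(\widetilde\varphi_n*h)\le C\,\|T\|\,\frac{m_n}{r_n}\,\|h\|_p.
\]
The integral over the complement of $F_n$ is therefore at most $C\,n^{q-1}(\|T\|\,m_n/r_n)^q$, which tends to $0$. Iteration and Fatou's lemma now give, for $j\ge k$,
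\begin{equation}\label{tail2}
\int_{\{f_j\ne0\}}c_j^{1-q}\,|f_j|^q\,dy\le\sum_{i>j}\lambda_i^{1-q}\,\|f_i\|_q^q,
\end{equation}
where $0^{1-q}=+\infty$.

If the $c_j$ vanish, \eqref{tail2} forces $f_j=0$. Otherwise \eqref{limits} holds, because the right sides of \eqref{tail1} and \eqref{tail2} are tails of convergent series.
\end{proof}

We fix such a sequence $(c_j)$ and put
\[
b_j=\Theta_j(c_j),\qquad a_j=(b_j/\lambda_j)^{q-1}\in[0,1).
\]
In case (ii) these definitions give
\begin{equation}\label{abc}
b_j=\lambda_j\,a_j^{p-1}=(1-a_j)^{p-1}c_j,\qquad b_j^{1-q}=\lambda_j^{1-q}+c_j^{1-q},\qquad a_j\,b_j^{1-q}=\lambda_j^{1-q}.
\end{equation}

\section{A weighted energy identity}\label{sec:weights}

In this section $a_j,b_j,c_j,z_j,f_j,O_j,S_j$ denote the values of these functions at $Y_j$. By \eqref{markov}, \eqref{fluxmart} and \eqref{rec}, the sequence $(f_j)$ is a martingale and $\E_{j-1}[b_j]=c_{j-1}$.

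\subsection{The weights}
Put $\theta=1-\eps$. For $k\in\Z$ we define the stopping time
\[
\tau=\inf\Big\{j\ge k:\ \sum_{i=k}^j\theta^{\,i-j}\,a_i>\eps\Big\},
\]
with $\inf\emptyset=\infty$. We set $\rho_k=1$ and, for $j>k$,
\[
\rho_j=\begin{cases}\theta\,\rho_{j-1}&\text{if }j<\tau,\\ (1-\eps\,a_j)\,\rho_{j-1}&\text{if }j\ge\tau.\end{cases}
\]
This is a slow sequence. We call its weight $w_k$, and we write $\rho^k_j$ when the dependence on $k$ matters. By the definition of $\tau$,
\begin{equation}\label{before}
\sum_{i=k}^j\rho_i\,a_i\le\eps\,\rho_j\qquad\text{and}\qquad\sum_{i=k}^ja_i\le\eps,\qquad\text{for }k\le j<\tau.
\end{equation}

\begin{lm}[Summability]\label{lm:overlap}
For every $j\in\Z$ we have $\sum_{k\le j}w_k\le3\,\eps^{-3}$ on $\Delta_j$.
\end{lm}

\begin{proof}
We prove this bound for $\sum_{k\le j}\rho^k_j$ along every path. Put $\pi_{i,j}=\prod_{i<l\le j}(1-\eps\,a_l)$ and fix $k\le j$.

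If $j<\tau$, then $\rho^k_j=\theta^{j-k}$. If $j\ge\tau$, then
\[
\rho^k_j\le\theta^{\tau-1-k}\,\pi_{\tau,j}\le\frac1{\theta\,\eps}\sum_{i=k}^\tau\theta^{\,i-k}\,a_i\,\pi_{\tau,j}.
\]
For $k\le i\le\tau$, \eqref{before} gives $\pi_{i,\tau}\ge1-\eps(1+\eps)\ge1/(2\theta)$. Since $\pi_{i,j}=\pi_{i,\tau}\pi_{\tau,j}$, in all cases
\[
\rho^k_j\le\theta^{j-k}+\frac2\eps\sum_{i=k}^j\theta^{\,i-k}\,a_i\,\pi_{i,j}.
\]
We sum over $k\le j$ and use $\eps\,a_i\,\pi_{i,j}=\pi_{i,j}-\pi_{i-1,j}$. This gives
\[
\sum_{k\le j}\rho^k_j\le\frac1\eps+\frac2{\eps^2}\sum_{i\le j}a_i\,\pi_{i,j}\le\frac1\eps+\frac2{\eps^3}.\qedhere
\]
\end{proof}

\subsection{The boundary term}
We now fix $k$, a function $z\in V$ and a balanced pair of level $k$. The quantities $\cZ$ and $\cS$ are those of \eqref{ZS}, with $w=w_k$.

\begin{lm}\label{lm:boundary}
We have
\[
\sum_{j>k}\E\big[(\rho_{j-1}-\rho_j)\,|f_j|\,|z_j|\big]\le C\,\eps^{1/q}\,\cZ\,\cS.
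\]
\end{lm}

\begin{proof}
We may assume that alternative (ii) of Proposition \ref{prop:cap} holds. Put $\delta_k=|z_k|$ and $\delta_j=|z_j-z_{j-1}|$ for $j>k$. By \eqref{incr}, $\E_{j-1}[\delta_j^p]\le O_{j-1}^p$. Lemmas \ref{lm:local} and \ref{lm:sum} then give
\begin{equation}\label{data}
\sum_{j\ge k}\lambda_j\,\E[\rho_j\,\delta_j^p]\le C\,\cZ^p,\qquad\sum_{j\ge k}\lambda_j^{1-q}\,\E[\rho_j\,|f_j|^q]\le C\,\cS^q.
\end{equation}
We will freely use $\rho_{j-1}\le2\rho_j$. The first stage below treats the indices $j\ge\tau$. The other two treat $j<\tau$.

\medskip\noindent
\textbf{First stage: a Hardy inequality.} Let $\gamma=\frac12\min\{1,p-1\}$, so that $\eps\le\gamma/2$. By convexity,
\[
|z_{j-1}|^p\le(1-a_j/2)^{1-p}\,|z_j|^p+(a_j/2)^{1-p}\,\delta_j^p.
\]
We multiply by $b_j$ and use \eqref{abc}, together with
\[
\left(\frac{1-a}{1-a/2}\right)^{p-1}\le(1-a/2)^{p-1}\le1-\gamma\,a,\qquad0\le a\le1.
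\]
We obtain
\begin{equation}\label{onestep}
b_j\,|z_{j-1}|^p\le(1-\gamma\,a_j)\,c_j\,|z_j|^p+2^{p-1}\lambda_j\,\delta_j^p.
\end{equation}
Let $U_j=\E[1_{\{j\ge\tau\}}\,\rho_j\,c_j\,|z_j|^p]$, which is finite. On $\{j\ge\tau\}$ we have
\[
(1-\gamma\,a_j)\,\rho_{j-1}\le\rho_j-\frac\gamma2\,a_j\,\rho_{j-1}.
\]
Moreover $a_jc_j\ge a_jb_j=\lambda_ja_j^p$. Hence, for $j>k$, the identity $\E_{j-1}[b_j]=c_{j-1}$ and \eqref{onestep} give
\[
\begin{split}
U_{j-1}&\le\E\big[1_{\{j\ge\tau\}}\,\rho_{j-1}\,b_j\,|z_{j-1}|^p\big]\\
&\le U_j-\frac\gamma2\,\lambda_j\,\E\big[1_{\{j\ge\tau\}}\,\rho_{j-1}\,a_j^p\,|z_j|^p\big]+2^p\,\lambda_j\,\E[\rho_j\,\delta_j^p].
\end{split}
\]
We have $U_k\ge0$, and $U_j\to0$ by \eqref{limits}. Summing over $j$ and using \eqref{data}, we find
\[
\sum_{j>k}\lambda_j\,\E\big[1_{\{j\ge\tau\}}\,\rho_{j-1}\,a_j^p\,|z_j|^p\big]\le C\,\cZ^p.
\]
For $j\ge\tau$ we have $\rho_{j-1}-\rho_j=\eps\,a_j\,\rho_{j-1}$. H\"older's inequality and \eqref{data} therefore yield
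\begin{equation}\label{after}
\sum_{j>k}\E\big[1_{\{j\ge\tau\}}\,(\rho_{j-1}-\rho_j)\,|f_j|\,|z_j|\big]\le C\,\eps\,\cZ\,\cS.
\end{equation}

\medskip\noindent
\textbf{Second stage: before the stopping time.} Fix $n>k$ and put
\[
\nu=\min\{\tau,n\},\qquad Q=\sum_{k<j<\nu}(\rho_{j-1}-\rho_j)\,|z_j|.
\]
By optional stopping, $|f_j|\le\E_j|f_\nu|$ on $\{j<\nu\}$. Thus
\begin{equation}\label{split}
\begin{split}
\sum_{j>k}\E\big[1_{\{j<\nu\}}\,(\rho_{j-1}-\rho_j)\,|f_j|\,|z_j|\big]&\le\E\big[Q\,|f_\nu|\big]\\
&\le\E\big[\rho_\nu^{1-p}\,b_\nu\,Q^p\big]^{1/p}\ \E\big[\rho_\nu\,b_\nu^{1-q}\,|f_\nu|^q\big]^{1/q}.
\end{split}
\end{equation}
Since $|z_j|\le\delta_k+\dots+\delta_j$, exchanging the sums gives $Q\le2\sum_{k\le i<\nu}\rho_i\,\delta_i$. By H\"older's inequality and \eqref{before},
\[
Q^p\le2^p\Big(\sum_{k\le i<\nu}\rho_i\,a_i\Big)^{p-1}\sum_{k\le i<\nu}\rho_i\,a_i^{1-p}\,\delta_i^p\le C\,(\eps\,\rho_\nu)^{p-1}\sum_{k\le i<\nu}\rho_i\,a_i^{1-p}\,\delta_i^p.
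\]
By \eqref{abc}, the sequence $b_j\prod_{k\le l<j}(1-a_l)^{p-1}$ is a martingale. By \eqref{before}, the product lies between $\theta^{p-1}$ and $1$ as long as $j\le\nu$. Optional stopping then shows that
\[
\E_i[b_\nu]\le C\,b_i=C\,\lambda_i\,a_i^{p-1}\qquad\text{on }\{i<\nu\}.
\]
Combining the last two displays with \eqref{data}, we get
\begin{equation}\label{factor1}
\E\big[\rho_\nu^{1-p}\,b_\nu\,Q^p\big]\le C\,\eps^{p-1}\sum_{i\ge k}\lambda_i\,\E[\rho_i\,\delta_i^p]\le C\,\eps^{p-1}\,\cZ^p.
\end{equation}

\medskip\noindent
\textbf{Third stage: the flux at the stopping time.} Put $R_j=\rho_j\,c_j^{1-q}\,|f_j|^q$. On $\{\tau<j\}$, \eqref{abc} gives
\[
\rho_{j-1}\,b_j^{1-q}=\rho_j\,b_j^{1-q}+\eps\,\rho_{j-1}\,\lambda_j^{1-q}\le\rho_j\,c_j^{1-q}+2\,\rho_j\,\lambda_j^{1-q}.
\]
This event belongs to $\mathcal F_{j-1}$. So \eqref{dualholder} implies that, on $\{\tau<j\}$,
\[
R_{j-1}\le\E_{j-1}\big[\rho_{j-1}\,b_j^{1-q}\,|f_j|^q\big]\le\E_{j-1}\big[R_j+2\,\rho_j\,\lambda_j^{1-q}\,|f_j|^q\big].
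\]
For $k<j\le n$, the indices $\max\{\nu,j-1\}$ and $\max\{\nu,j\}$ differ exactly on $\{\tau<j\}$. Hence
\[
\E\big[R_{\max\{\nu,j-1\}}\big]\le\E\big[R_{\max\{\nu,j\}}\big]+2\,\lambda_j^{1-q}\,\E[\rho_j\,|f_j|^q].
\]
Iterating, we find $\E[R_\nu]\le\E[R_n]+C\,\cS^q$. Since $b_\nu^{1-q}=c_\nu^{1-q}+\lambda_\nu^{1-q}$, one more use of \eqref{data} gives
\begin{equation}\label{factor2}
\E\big[\rho_\nu\,b_\nu^{1-q}\,|f_\nu|^q\big]\le\E[R_n]+C\,\cS^q.
\end{equation}
By \eqref{limits}, $\E[R_n]\to0$. We insert \eqref{factor1} and \eqref{factor2} in \eqref{split}, let $n\to\infty$, and add \eqref{after}.
\end{proof}

\subsection{The key estimate}
If the weight were constant, the left side below would be $|T(z)|=0$.

\begin{prop}[Weighted energy identity]\label{prop:key}
For every $z\in V$ and every balanced pair $(\sigma,g)$ of level $k$,
\[
\left|\int_{\Delta_{\ge k}}w_k\,\sigma\cdot Dz\,d\mu+\int g\cdot z\,dx\right|\le C\,\eps^{1/q}\,\cZ\,\cS.
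\]
\end{prop}

\begin{proof}
On $\Delta_i$ we have $1-w_k=\sum_{k<j\le i}\E^x[\rho_{j-1}-\rho_j]$. Recall that $T(z)=0$ and $\sigma\cdot Dz\in L^1(\mu)$. By Fubini's theorem and \eqref{transfer}, the quantity to be estimated is the absolute value of
\[
\int_{\Delta_{\ge k}}(1-w_k)\,\sigma\cdot Dz\,d\mu=\sum_{j>k}\E\left[(\rho_{j-1}-\rho_j)\int_{\Delta_{\ge j}}\varphi_j(x-Y_j)\,\sigma\cdot Dz\,d\mu\right].
\]
We apply Lemma \ref{lm:local} and the bound $\rho_{j-1}-\rho_j\le2\,\eps\,\rho_j$. This controls the sum by
\[
\sum_{j>k}\E\big[(\rho_{j-1}-\rho_j)\,|f_j|\,|z_j|\big]+C\,\eps\sum_{j>k}\E\big[\rho_j\,\lambda_j^{1/p}\,O_j\,S_j\big].
\]
Lemma \ref{lm:boundary} bounds the first term. By H\"older's inequality and Lemma \ref{lm:sum}, the second is at most $C\,\eps\,\cZ\,\cS$.
\end{proof}

\section{Interpolation and square roots}\label{sec:main}

In this section the constants may also depend on an ellipticity parameter $\Lambda\ge1$. They never depend on $\Omega$.

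\subsection{General equations}

\begin{thm}[Quadratic estimate]\label{thm:quad}
Let $1<p<\infty$, $0<s<1$, and let $\Omega\subset\R^N$ be open. Let $G\in L^1(\mu)$ be nonnegative. Suppose that, for each $n\in\Z$, the functions $z^n\in V$ and $\sigma^n\in L^q(\mu)$ satisfy
\begin{equation}\label{equation}
2^n\int\sigma^n\cdot D\psi\,d\mu+\int|z^n|^{p-2}z^n\cdot\psi\,dx=0\qquad\text{for every }\psi\in V
\end{equation}
and
\begin{equation}\label{coercive}
|Dz^n|^p+|\sigma^n|^q\le\Lambda\,\sigma^n\cdot Dz^n+G\qquad\mu\text{-a.e.}
\end{equation}
Then
\[
\sum_{n\in\Z}2^{-n}\,\|z^n\|_p^p\le C\int G\,d\mu,\qquad C=C(N,s,p,\Lambda).
\]
\end{thm}

\begin{proof}
We may replace $\sigma^n$ by its antisymmetric part and $G$ by its symmetric part. This preserves \eqref{equation}, and it preserves \eqref{coercive} by convexity. We extend the weights by setting $w_k=2^{-s(k-i)}$ on $\Delta_i$ for $i<k$. By Lemma \ref{lm:overlap},
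\begin{equation}\label{overlap}
\sum_{k\in\Z}w_k\le3\,\eps^{-3}+C.
\end{equation}
We fix $n$ and drop it from $z^n$ and $\sigma^n$. For an integer $k$ to be chosen, put
\[
\mathcal M=2^{-n}\|z\|_p^p,\qquad\mathcal E=\int_{\Delta_{\ge k}}w_k\,\big(|Dz|^p+|\sigma|^q\big)\,d\mu,\qquad\Gamma=\int w_k\,G\,d\mu.
\]

\medskip\noindent
\textbf{Long interactions.} Define
\[
g'(x)=2\int_{\{|x-x'|>r_k\}}\frac{\sigma(x,x')}{|x-x'|^{N+s}}\,dx',\qquad g=2^{-n}|z|^{p-2}z+g'.
\]
By \eqref{coercive} and Young's inequality, $|\sigma|^q\le C\,(|Dz|^p+G)$. Using H\"older's inequality and \eqref{shell}, we obtain
\[
\|g'\|_q\le C\sum_{i<k}r_i^{-s}\,\|\sigma\|_{L^q(\Delta_i)}\le C_0\,\lambda_k\,\|z\|_p^{p-1}+C_0\,\lambda_k^{1/p}\,\Gamma^{1/q},
\]
with $C_0=C_0(N,s,p,\Lambda)$. We choose $k=k(n)$ by the condition
\[
\lambda_k\le\frac{2^{-n}}{4\,C_0}<\lambda_{k+1}.
\]
Then $\lambda_k$ is comparable to $2^{-n}$, and Young's inequality gives
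\begin{equation}\label{g}
\int g\cdot z\,dx\ge\frac{\mathcal M}2-C\,\Gamma,\qquad\lambda_k^{1-q}\,\|g\|_q^q\le C\,(\mathcal M+\Gamma).
\end{equation}

\medskip\noindent
\textbf{Absorption.} By \eqref{equation}, the restriction of $\sigma$ to $\Delta_{\ge k}$ and the function $g$ form a balanced pair of level $k$. By \eqref{g},
\[
\cZ\,\cS\le\cZ^p+\cS^q\le C\,(\mathcal E+\mathcal M+\Gamma).
\]
Proposition \ref{prop:key}, together with \eqref{coercive} and \eqref{g}, now gives
\[
\frac{\mathcal E}\Lambda+\frac{\mathcal M}2\le C\,\eps^{1/q}\,(\mathcal E+\mathcal M)+C\,\Gamma,
\]
where $C$ is independent of $\eps$. All these quantities are finite. We fix $\eps=\eps(N,s,p,\Lambda)$ small enough to absorb the first term on the right, and we conclude that
\[
2^{-n}\,\|z^n\|_p^p\le C\int w_{k(n)}\,G\,d\mu.
\]
Each integer equals $k(n)$ for at most $sp+1$ values of $n$. We sum over $n$ and use \eqref{overlap}.
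\end{proof}

\subsection{Monotone operators}
Let $\cA(x,x',\zeta)\in\R^d$ be measurable in $(x,x')$ and continuous in $\zeta\in\R^d$. We omit $(x,x')$ from the notation and assume
\begin{equation}\label{A1}
|\cA(\zeta)|\le\Lambda\,|\zeta|^{p-1},\qquad\cA(\zeta)\cdot\zeta\ge\frac{|\zeta|^p}\Lambda,\qquad\big(\cA(\zeta)-\cA(\zeta')\big)\cdot(\zeta-\zeta')\ge0.
\end{equation}
We say that $v\in V$ belongs to $\operatorname{Dom}(\cL)$ if there is a function $\cL v\in L^q(\Omega)$ such that
\[
\int\cA(Dv)\cdot D\psi\,d\mu=\int_\Omega\cL v\cdot\psi\,dx\qquad\text{for every }\psi\in V.
\]
For $u\in L^p(\Omega)$ and $t>0$ we define
\[
K(t,u)=\inf_{v\in\operatorname{Dom}(\cL)}\Big\{\|u-v\|_p+\big(t\,\|\cL v\|_q\big)^{q-1}\Big\},\qquad\|u\|_{\cL}=\left(\int_0^\infty K(t,u)^p\,\frac{dt}{t^2}\right)^{1/p}.
\]
If $p=2$ and $\cL$ is linear, $\|\cdot\|_\cL$ is the homogeneous norm of $(L^2(\Omega),\operatorname{Dom}(\cL))_{1/2,2}$. Since $K$ is nondecreasing in $t$,
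\begin{equation}\label{dyadic}
\|u\|_\cL^p\le\sum_{n\in\Z}2^{-n}\,K(2^n,u)^p\le2\,\|u\|_\cL^p.
\end{equation}
By the Browder--Minty theorem, a continuous, monotone and coercive map from $V$ to its dual is onto. Thus for every $u\in L^p(\Omega)$ and $n\in\Z$ there is $v_n\in\operatorname{Dom}(\cL)$ such that
\begin{equation}\label{resolvent}
2^n\,\cL v_n+|v_n-u|^{p-2}(v_n-u)=0.
\end{equation}

\begin{thm}[Upper bound]\label{thm:upper}
Let $1<p<\infty$, $0<s<1$, and let $\Omega\subset\R^N$ be open. If \eqref{A1} holds, then
\[
\|u\|_\cL\le C\,[u]\qquad\text{for every }u\in V,
\]
with $C=C(N,s,p,\Lambda)$.
\end{thm}

\begin{proof}
Put $z^n=v_n-u\in V$ and $\sigma^n=\cA(Dv_n)$. Equation \eqref{resolvent} is then \eqref{equation}. By \eqref{A1} and Young's inequality,
\[
\sigma^n\cdot Dz^n\ge\frac{|Dv_n|^p}{2\Lambda}-C\,|Du|^p,\qquad|Dz^n|^p+|\sigma^n|^q\le C\,\big(|Dv_n|^p+|Du|^p\big).
\]
So \eqref{coercive} holds with a larger $\Lambda$ and with $G=C\,|Du|^p$. By \eqref{resolvent} we also have $K(2^n,u)\le2\,\|z^n\|_p$. The conclusion follows from \eqref{dyadic} and Theorem \ref{thm:quad}.
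\end{proof}

For the converse we take $p=2$ and assume
\begin{equation}\label{A2}
\cA(0)=0,\qquad|\cA(\zeta)-\cA(\zeta')|\le\Lambda\,|\zeta-\zeta'|,\qquad\big(\cA(\zeta)-\cA(\zeta')\big)\cdot(\zeta-\zeta')\ge\frac{|\zeta-\zeta'|^2}\Lambda.
\end{equation}
These conditions imply \eqref{A1}. The proof uses the fact that Theorem \ref{thm:quad} allows the equation to change with $n$.

\begin{thm}[Equivalence of norms]\label{thm:lower}
Let $p=2$, $0<s<1$, and let $\Omega\subset\R^N$ be open. Assume \eqref{A2}. A function $u\in L^2(\Omega)$ belongs to $V$ if and only if $\|u\|_\cL<\infty$. In this case
\[
\frac1C\,[u]\le\|u\|_\cL\le C\,[u],\qquad C=C(N,s,\Lambda).
\]
\end{thm}

\begin{proof}
One half is Theorem \ref{thm:upper}. Suppose that $\|u\|_\cL<\infty$. By monotonicity, $(I+t\cL)^{-1}$ is $1$-Lipschitz on $L^2(\Omega)$ and fixes $0$. Hence $\|v_n\|_2\le\|u\|_2$, and
\[
\|v_n-v\|_2\le\|u-v\|_2+2^n\,\|\cL v\|_2\qquad\text{for every }v\in\operatorname{Dom}(\cL).
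\]
Therefore $e_n:=\|u-v_n\|_2=2^n\|\cL v_n\|_2$ is at most $2K(2^n,u)$. By \eqref{dyadic},
\begin{equation}\label{en}
\sum_{n\in\Z}2^{-n}\,e_n^2\le8\,\|u\|_\cL^2.
\end{equation}

Let $\Phi_n=v_n-v_{n+1}$, and write $\zeta=D\Phi_n$ and $\alpha=\cA(Dv_n)-\cA(Dv_{n+1})$. Define the matrix field
\[
M_n=\frac{(\alpha\cdot\zeta)\,I+\alpha\otimes\zeta-\zeta\otimes\alpha}{|\zeta|^2}\quad\text{where }\zeta\ne0,\qquad M_n=I\quad\text{elsewhere}.
\]
It satisfies $M_n\zeta=\alpha$, $|M_n|\le3\Lambda$, and $M_n\omega\cdot\omega\ge|\omega|^2/\Lambda$ for all $\omega\in\R^d$.

Fix $F\in L^2(\mu)$. By the Lax--Milgram lemma there is $z^n\in V$ which solves \eqref{equation} with
\[
\sigma^n=M_n^{\mathsf T}Dz^n-F.
\]
Condition \eqref{coercive} holds with a larger $\Lambda$ and with $G=C\,|F|^2$. Theorem \ref{thm:quad} gives
\[
\sum_{n\in\Z}2^{-n}\,\|z^n\|_2^2\le C\,\|F\|_{L^2(\mu)}^2.
\]
Testing \eqref{equation} with $\Phi_n$, we find
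\[
\int F\cdot D\Phi_n\,d\mu=\int_\Omega z^n\cdot\big(\cL v_n-\cL v_{n+1}+2^{-n}\,\Phi_n\big)\,dx\le2^{1-n}\,\|z^n\|_2\,(e_n+e_{n+1}).
\]
We sum over $l\le n<m$, apply the Cauchy--Schwarz inequality and \eqref{en}, and take the supremum over $F$ in the unit ball. This yields
\[
[v_l-v_m]\le C\,\|u\|_\cL\qquad\text{for all }l<m.
\]
As $m\to+\infty$ we have $[v_m]^2\le\Lambda\,\|\cL v_m\|_2\,\|v_m\|_2\le2^{1-m}\Lambda\,\|u\|_2^2\to0$. So $[v_l]\le C\,\|u\|_\cL$ for every $l$. As $l\to-\infty$, \eqref{en} shows that $v_l\to u$ in $L^2(\Omega)$. By weak compactness in $V$, we conclude that $u\in V$ and $[u]\le C\,\|u\|_\cL$.
\end{proof}

\begin{rem}
If $\cA$ is the gradient of a convex function, these estimates follow by differentiating the Moreau envelope of the energy in $t$. This is the nonlinear counterpart of the self-adjoint case. Theorems \ref{thm:upper} and \ref{thm:lower} show that no variational structure is needed.
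\end{rem}

\subsection{Linear operators}
Let $p=2$ and let functions take values in $\mathbb C^d$. Let $A:\R^N\times\R^N\to\mathbb C^{d\times d}$ be measurable, with
\begin{equation}\label{A3}
|A\,\zeta|\le\Lambda\,|\zeta|,\qquad\operatorname{Re}\langle A\,\zeta,\zeta\rangle\ge\frac{|\zeta|^2}\Lambda\qquad\text{for all }\zeta\in\mathbb C^d.
\end{equation}
The form \eqref{form}, with domain $V$, is densely defined, closed and sectorial. It defines a maximal accretive operator $L_A$ on $L^2(\Omega)$. This operator is injective, because $[u]=0$ and $u\in L^2(\R^N)$ imply $u=0$.

We use the following classical fact, see \cite{Li} and, for the homogeneous estimate, \cite{Mc2,AMN}. \emph{Let $L$ be an injective maximal accretive operator on a Hilbert space, and let $K(t,u)=\inf_{v\in\operatorname{Dom}(L)}\{\|u-v\|+t\,\|Lv\|\}$. Then $u\in\operatorname{Dom}(\sqrt L)$ if and only if $\int_0^\infty K(t,u)^2\,t^{-2}\,dt<\infty$. This integral is comparable to $\|\sqrt L\,u\|^2$, with absolute constants.}

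\begin{thm}[Square root property]\label{thm:kato}
Let $0<s<1$, let $\Omega\subset\R^N$ be open, and assume \eqref{A3}. Then $\operatorname{Dom}(\sqrt{L_A})=V$ and
\[
\frac1C\,[u]\le\big\|\sqrt{L_A}\,u\big\|_{L^2(\Omega)}\le C\,[u]\qquad\text{for every }u\in V,
\]
with $C=C(N,s,\Lambda)$.
\end{thm}

\begin{proof}
Identify $\mathbb C^d$ with $\R^{2d}$, with scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Then $\cA(\zeta)=A\zeta$ satisfies \eqref{A2}, and $\cL=L_A$. We apply Theorem \ref{thm:lower} and the fact just quoted.
\end{proof}

The usual analyticity argument now gives the following.

\begin{coro}[Dependence on the kernel]\label{coro:lip}
If $A$ and $B$ satisfy \eqref{A3}, then for every $u\in V$
\[
\big\|\sqrt{L_A}\,u-\sqrt{L_B}\,u\big\|_{L^2(\Omega)}\le C\,\|A-B\|_\infty\,[u],\qquad C=C(N,s,\Lambda).
\]
\end{coro}

\begin{proof}
Assume $A\ne B$ and put $R=(2\Lambda\|A-B\|_\infty)^{-1}$. If $R\le1$, the estimate follows from Theorem \ref{thm:kato}. Suppose then that $R>1$.

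For complex $\omega$ with $|\omega|<R$, the kernel $A+\omega(B-A)$ satisfies \eqref{A3} with $2\Lambda$ in place of $\Lambda$. Call $L_\omega$ the associated operator. For $\delta>0$, the map
\[
\omega\mapsto\sqrt{L_\omega}\,(I+\delta L_\omega)^{-1}u
\]
is a uniformly convergent contour integral of resolvents, so it is holomorphic. Its norm is at most $\|\sqrt{L_\omega}\,u\|_2\le C\,[u]$. By Schwarz's lemma, its values at $0$ and $1$ differ by at most $2C\,[u]/R$. We let $\delta\to0$.
\end{proof}

\appendix

\section{A set with no gain of differentiability}\label{app:example}

\begin{lm}
Let $p=2$, $2s<N$ and $A\equiv1$. There is a bounded open set $\Omega$ such that the solution $u\in V$ of $L_Au=1$ does not belong to $W^{s',2}(\R^N)$ for any $s'>s$.
\end{lm}

\begin{proof}
Let $E$ be the Cantor set whose $j$-th generation consists of $2^{jN}$ cubes of side $\ell_j$, where $\ell_j^{N-2s}=j^2\,2^{-jN}$ for large $j$. For $0<2t<N$, it has positive $(t,2)$-capacity if and only if $\sum_j2^{-jN}\ell_j^{2t-N}<\infty$, see \cite[Section 5.3]{AH}. So the capacity is positive for $t=s$ and zero for $t<s$. Take a ball $B=B_R(0)$ containing $E$, and put $\Omega=B\setminus E$.

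Suppose that $u\in W^{s',2}(\R^N)$. We may assume $s<s'<\min\{1,2s\}$, and we set $t=2s-s'\in(0,s)$. By the Cauchy--Schwarz inequality, $\psi\mapsto\int Du\,D\psi\,d\mu$ is continuous on $W^{t,2}(\R^N)$. Since $E$ has zero $(t,2)$-capacity, $C_0^\infty(\Omega)$ is dense in $C_0^\infty(B)$ for this norm.

Thus $u$ solves the same Dirichlet problem in $B$. By \cite{Ge}, it is a positive multiple of $(R^2-|x|^2)_+^s$. In particular $u$ is continuous and positive on $E$. But a continuous element of $V$ vanishes quasi-everywhere outside $\Omega$, and $E$ has positive $(s,2)$-capacity. This is a contradiction.
\end{proof}

\section{Failure of the quadratic estimate for \texorpdfstring{$s=1$}{s=1}}\label{app:local}

Theorem \ref{thm:quad} is false if $D$ is replaced by the gradient and $\mu$ by Lebesgue measure. Take $p=2$, $\Omega=\R$ and a nonzero $\chi\in C_0^\infty(\R)$. For $n\le0$ set
\[
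\sigma^n(x)=\chi(x)\,\sin(2^{-n/2}x),\qquad z^n=2^n\,(\sigma^n)',
\]
and let both functions vanish for $n>0$. The analogue of \eqref{equation} holds by integration by parts. The functions $\sigma^n$ and $(z^n)'$ are uniformly bounded and vanish outside the support of $\chi$. So \eqref{coercive} holds with $G$ a multiple of the characteristic function of that support. However,
\[
\lim_{n\to-\infty}2^{-n}\,\|z^n\|_2^2=\frac12\,\|\chi\|_2^2>0,
\]
and the series in Theorem \ref{thm:quad} diverges.

\end{document}
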